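# Eigenvalues of high-dimensional nearest-neighbour graphs with application to spectral clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectral clustering is usually run on the $k$-nearest-neighbour graph, the mutual $k$-nearest-neighbour graph or the $\varepsilon$-graph. We determine how it behaves on each when a low-dimensional signal, such as a cluster label, is observed in isotropic Gaussian noise, and the dimension $p$, the sample size $n$ and $k$ grow proportionally. For the $k$-nearest-neighbour graph we find the limiting eigenvalue distribution, the exact phase transition of the leading eigenvalues and the limiting misclassification rate. The critical signal variance is of order $\sqrt{p/n}$ and strictly exceeds that of principal component analysis. On the other two graphs, the leading eigenvectors are asymptotically independent of the signal even when its variance is almost $\sqrt p$.

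## 1. Introduction

Shi and Malik (2000) and Ng, Jordan and Weiss (2002) proposed to cluster points $\mathbf x_1,\dots,\mathbf x_n\in\mathbb R^p$ through the leading eigenvectors of
$$\mathbf M=\mathbf D^{-1/2}\mathbf W\mathbf D^{-1/2},$$
where $\mathbf W$ is the adjacency matrix of a graph on the points and $\mathbf D$ is its diagonal matrix of degrees. Three neighbourhood graphs are standard. Two distinct points are joined

- in the *kNN graph*, if at least one is among the $k$ Euclidean nearest neighbours of the other;
- in the *mutual kNN graph*, if each is among the $k$ nearest neighbours of the other;
- in the *$\varepsilon$-graph*, if their distance is at most $\varepsilon$.

Von Luxburg (2007, Section 8.1) recommended the first as a rule of thumb and asked for a theoretical basis for such choices. Much has since been proved in fixed dimension; see Maier, Hein and von Luxburg (2009), whose bounds favour $k$ of order $n$, and Calder and García Trillos (2022).

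When $p$ is comparable to $n$, exact results are available for two other classes of matrices. Smooth kernels were linearized by El Karoui (2010), and their clustering performance was found by Couillet and Benaych-Georges (2016). Rough functions of *inner products* were treated by Cheng and Singer (2013), Do and Vu (2013), Fan and Montanari (2019), Kogan, Nandy and Huang (2024) and Lu and Yau (2025), and applied to clustering by Liao, Couillet and Mahoney (2021). Recovery guarantees were given by Li and Schramm (2023) for thresholded inner products and by Lin, Pan, Zhang and Zhou (2026) for multi-kernel methods.

Euclidean neighbourhood graphs belong to neither class. Their entries are discontinuous, and the nearest-neighbour radii depend on the whole sample. Moreover, squared norms fluctuate as much as inner products, so points of small norm become hubs (Radovanović, Nanopoulos and Ivanović, 2010). To our knowledge, neither a limiting spectrum nor a clustering threshold was known for these graphs in this regime.

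Our broad outline (surrogate, bulk, outliers) follows the work of Li, Wang and Yao (2021) on distance covariance. They replace a matrix of distances by a Gram-type surrogate and low-rank terms. They obtain the bulk spectrum from a closed system that includes a resolvent trace weighted by the Gram matrix, and they read a weak finite-rank signal from the outliers. For neighbourhood graphs we obtain three results.

First, we split $\mathbf W$ into a hub matrix, a noise matrix and a signal matrix. The hub matrix is larger than the others by a factor $\sqrt n$, and its signature decides the outcome. For the mutual kNN graph and the $\varepsilon$-graph it has unboundedly many positive eigenvalues, and clustering fails. For the kNN graph it has only one.

Second, we find the limiting spectral distribution for the kNN graph and show that its noise matrix has no eigenvalue beyond the right edge.

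Third, we obtain the limits of all leading eigenvalues of the kNN graph, the exact critical signal strength, and the limiting distribution of the entries of the informative eigenvector. All results concern isotropic Gaussian noise and $k$ proportional to $n$.

Technically, rotation invariance separates the norms from the directions. The norms then act as vertex labels, and the bulk spectrum is described by a system of integral equations, related to the vector equations of Ajanki, Erdős and Krüger (2019). We also borrow orthogonal polynomial expansions from Cheng and Singer and from Lu and Yau, and the use of quadratic forms in nonlinear features from Louart, Liao and Couillet (2018). The continuity and fluctuation averaging arguments follow Erdős, Knowles, Yau and Yin (2013), and the finite-rank reduction follows Benaych-Georges and Nadakuditi (2011).

Section 2 gives the model, the decomposition and the negative result. Section 3 describes the limiting spectrum, and Section 4 treats clustering. Tools and proofs are in Appendices A and B.

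## 2. Neighbourhood graph matrices

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and $\bar\Phi=1-\Phi$. The eigenvalues of $\sqrt n\,\mathbf M$ are $\sqrt n=\lambda_{n,0}\ge\lambda_{n,1}\ge\cdots$, with orthonormal eigenvectors $\mathbf v_0\propto\mathbf D^{1/2}\mathbf 1,\mathbf v_1,\dots$. The spectral, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$.

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-L})$ for every $L$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le n^\delta Y$ w.o.p. for every $\delta>0$.

**Assumption (a).** $p=cn+O(\sqrt n)$ and $k=\kappa n+O(\sqrt n)$, with $c>0$ and $\kappa\in(0,1)$ fixed. Put $\gamma=c^{-1/2}$ and $\tau=\sqrt{3/2}\,\bar\Phi^{-1}(\kappa)$. For the $\varepsilon$-graph, $\varepsilon^2=2p-2\tau\sqrt p$, which gives every limiting edge density in $(0,1)$ as $\kappa$ varies.

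**Assumption (b).** $\mathbf x_i=\boldsymbol\mu_i+\mathbf z_i$, where the $\mathbf z_i$ are i.i.d. $N(0,\mathbf I_p)$. The signals $\boldsymbol\mu_i$ are i.i.d., independent of the noise, and lie in a subspace of fixed dimension $m$.

**Assumption (c).** In an orthonormal basis of that subspace, the law of $\boldsymbol\mu_i$ has bounded support and does not depend on $n$.

Finite Gaussian mixtures with arbitrary weights are included. The graphs are invariant under isometries. We therefore take the signals to be centred and supported on the first $m$ coordinates, with covariance $\operatorname{diag}(\theta_1,\dots,\theta_m)$, where $\theta_1\ge\dots\ge\theta_m\ge0$.

Let $q=p-m$ and write $\mathbf x_i=(\mathbf s_i,\rho_i\mathbf u_i)$. Here $\mathbf s_i\in\mathbb R^m$, $\rho_i^2\sim\chi^2_q$ and the uniform unit vector $\mathbf u_i\in\mathbb R^q$ are independent. Let $\nu=N(0,1/2)$, and let $\xi_i$ be the increasing function of $\rho_i$ that has law $\nu$. Cramér's moderate deviation theorem gives
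$$(\rho_i^2-q)/(2\sqrt q)=\xi_i+O_\prec(n^{-1/2}).\tag{2.1}$$
Put $g_{ij}=\sqrt q\,\mathbf u_i^\top\mathbf u_j$ and $\bar\Phi_q(t)=\mathbb P(g_{12}\ge t)$. With $t=t(\xi,\zeta)=\tau+\min(\xi,\zeta)$, define
$$d(\xi)=\int\bar\Phi(t)\,d\nu(\zeta),\qquad a(\xi,\zeta)=\frac{\varphi(t)}{\sqrt{d(\xi)d(\zeta)}},\qquad b(\xi,\zeta)=\frac{\Phi(t)\bar\Phi(t)-\varphi(t)^2}{d(\xi)d(\zeta)}.$$
Then $\kappa\le d\le1$, and $a,b$ are symmetric, bounded, continuous and positive. Subscripts denote evaluation at the $\xi_i$, as in $t_{ij}=t(\xi_i,\xi_j)$.

Let $\mathbf D_0=\operatorname{diag}(d_i)$. The hub, noise and signal matrices have entries
$$H_{ij}=\bar\Phi(t_{ij}),\qquad N_{ij}=\frac{1\{g_{ij}\ge t_{ij}\}-\bar\Phi_q(t_{ij})}{\sqrt{n\,d_id_j}}\,1\{i\ne j\},\qquad P_{ij}=\frac\gamma n\,a_{ij}\,\mathbf s_i^\top\mathbf s_j .$$
The correlation of a vector $\mathbf f\in\mathbb R^n$ with functions of the norms is measured by
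$$J_{\mathbf f}(t)=n^{-1/2}\sum_{i:\,\xi_i>t}f_i,\qquad[\mathbf f]=\sup_t|J_{\mathbf f}(t)|.$$

**Theorem 2.1.** *Under Assumptions (a)–(c), the kNN graph satisfies $\|\mathbf D/n-\mathbf D_0\|\prec n^{-1/2}$ and, for some $\delta>0$,*
$$\big\|n^{-1/2}(\mathbf W-\mathbf H)-\mathbf B-\mathbf D_0^{1/2}(\mathbf N+\mathbf P)\mathbf D_0^{1/2}\big\|\prec n^{-\delta}.$$
*Here $\mathbf B$ is symmetric, $\|\mathbf B\|_F\prec1$, and $|\mathbf f^\top\mathbf B\mathbf f|\prec\|\mathbf f\|\,[\mathbf f]$ simultaneously for all $\mathbf f$.*

For the other two graphs, $\min(\xi,\zeta)$ is replaced by $\max(\xi,\zeta)$ or by $\xi+\zeta$. This changes the behaviour of the method completely.

**Theorem 2.2.** *Consider the mutual kNN graph or the $\varepsilon$-graph under Assumptions (a) and (b). The law of the signal may depend on $n$, subject to $\|\boldsymbol\mu_i\|\le p^{1/4-\delta}$ for some $\delta\in(0,1/4)$. Fix $j$, and let $y$ satisfy $|y|\le1$ and $\mathbb Ey(\boldsymbol\mu_1)=0$. Then*
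$$\sup_\Gamma\Big|\frac1n\sum_{i=1}^ny(\boldsymbol\mu_i)\,\Gamma(\sqrt n\,v_{0,i},\dots,\sqrt n\,v_{j,i})\Big|\to0$$
*in probability, the supremum being over all 1-Lipschitz functions with $|\Gamma|\le1$.*

Thus, on these two graphs, the spectral embedding of a point is asymptotically independent of its cluster.

## 3. Limiting spectral distribution of the kNN graph

From now on, $\mathbf M$ refers to the kNN graph. Consider the system
$$\begin{cases}r(\xi)=\big(z-S(\xi)-T(\xi,\xi)\big)^{-1},\\[2pt] S(\xi)=\int b(\xi,\zeta)\,r(\zeta)\,d\nu(\zeta),\\[2pt] T(\xi,\xi')=\int a(\xi,\zeta)\,r(\zeta)\,\big\{a(\zeta,\xi')+\gamma T(\zeta,\xi')\big\}\,d\nu(\zeta).\end{cases}\tag{3.1}$$
Comparing coefficients gives a unique solution $(r_z,S_z,T_z)$ in formal power series in $1/z$ without constant term. The coefficients are bounded, continuous and nonnegative. Define
$$G(z)=\int r_z\,d\nu,\qquad\lambda_+=\inf\{\lambda>0:G(\lambda)<\infty\}.$$
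By Lemma A.4, $\lambda_+$ is finite and all three series converge for $|z|>\lambda_+$.

**Theorem 3.1.** *Under Assumptions (a)–(c), the empirical spectral distribution of $\sqrt n\,\mathbf M$ converges weakly in probability to the compactly supported law $F$ determined by*
$$\int\frac{dF(x)}{z-x}=G(z),\qquad|z|>\lambda_+.$$
*The right edge of $F$ is $\lambda_+>0$. Moreover, for each $\lambda>\lambda_+$ we have $\|\mathbf N\|<\lambda$ w.o.p., and*
$$(\lambda-\mathbf N)^{-1}_{ii}=r_\lambda(\xi_i)+O_\prec(n^{-1/8}).\tag{3.2}$$

**Remark 3.1.** The law $F$ depends only on $(c,\kappa)$, so the signal is invisible in the bulk. For constant $a$ and $b$, system (3.1) would reduce to $1/r=z-br-a^2r/(1-\gamma ar)$, the equation of Cheng and Singer (2013). The dependence on $\xi$ is the effect of hubs.

## 4. Application to the clustering of high-dimensional data

### 4.1 Extreme eigenvalues under a finite-rank signal

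Let $\mathcal A$ be the operator on $L^2(\nu)$ with kernel $a$. For $\lambda>\lambda_+$ put
$$\mathcal K_\lambda=\gamma\,r_\lambda^{1/2}\mathcal A\,r_\lambda^{1/2},$$
and let $h_j(\lambda)$ be the $j$th largest eigenvalue of $\operatorname{diag}(1+\theta_1,\dots,1+\theta_m)\otimes\mathcal K_\lambda$.

On $(-\infty,-\tau)$ the function $\varphi(\tau+\cdot)$ increases, so the kernel $\varphi(\tau+\min(\xi,\zeta))$ is positive definite there. Hence every $h_j$ is positive. Since $r_\lambda\le(\lambda'/\lambda)r_{\lambda'}$ for $\lambda'<\lambda$, the min–max principle shows that the continuous function $h_j$ decreases strictly to zero.

Let $\lambda_j$ be the root of $h_j(\lambda)=1$ in $(\lambda_+,\infty)$, and put $\lambda_j=\lambda_+$ if there is none. The critical value is
$$\theta_0=\lim_{\lambda\downarrow\lambda_+}\|\mathcal K_\lambda\|^{-1}-1 .$$

**Theorem 4.1.** *Under Assumptions (a)–(c), $\lambda_{n,j}\to\lambda_j$ in probability for every fixed $j\ge1$. In particular, $\lambda_{n,1}$ separates from the bulk if and only if $\theta_1>\theta_0$.*

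**Remark 4.1.** A single signal direction produces any prescribed number of outliers or more once $\theta_1$ is large enough. Counting outliers can therefore overestimate the number of clusters.

### 4.2 The leading eigenvector and the misclassification rate

Write $Q_\lambda=b+(a+\gamma T_\lambda)^2$, the square being pointwise. Suppose $\theta_1>\theta_0$. The Perron–Jentzsch theorem gives a bounded positive $\chi$, unique up to scale, with $\chi=(1+\theta_1)\gamma\,r_{\lambda_1}\mathcal A\chi$. By Lemma A.4, the equation
$$U(\xi)=\chi(\xi)^2+r_{\lambda_1}(\xi)^2\int Q_{\lambda_1}(\xi,\zeta)\,U(\zeta)\,d\nu(\zeta)$$
has a unique bounded solution. Scale $\chi$ so that $(1+\theta_1)\int U\,d\nu=1$, and put $\sigma^2=(1+\theta_1)U-\theta_1\chi^2>0$.

**Theorem 4.2.** *Let Assumptions (a)–(c) hold.*

*(i) Suppose $\theta_1>\theta_0$, and $\theta_1>\theta_2$ if $m\ge2$. For a suitable sign of $\mathbf v_1$, the empirical law of $(\boldsymbol\mu_i,\sqrt n\,v_{1,i})$ converges weakly in probability to the law of*
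$$\big(\boldsymbol\mu,\ \chi(\xi)\mu^{(1)}+\sigma(\xi)Z\big).$$
*Here $\boldsymbol\mu$ is a copy of the signal with first coordinate $\mu^{(1)}$, and $\boldsymbol\mu$, $\xi\sim\nu$ and $Z\sim N(0,1)$ are independent.*

*(ii) If $\theta_1<\theta_0$, then $n^{-1/2}\sum_iy(\boldsymbol\mu_i)v_{j,i}\to0$ in probability, for every fixed $j\ge1$ and every bounded $y$ with $\mathbb Ey(\boldsymbol\mu_1)=0$.*

The limit in (i) gives no mass to a zero eigenvector entry, which yields the following.

**Corollary 4.1.** *For two equally likely clusters with centres $\pm\boldsymbol\mu$ and $\theta=\|\boldsymbol\mu\|^2>\theta_0$, classification by the sign of $v_{1,i}$ has, up to relabelling, the limiting error rate*
$$\int\bar\Phi\big(\sqrt\theta\,\chi/\sigma\big)\,d\nu<\tfrac12 .$$

### 4.3 The size of the critical value

Principal component analysis has the critical value $\sqrt c$ (Baik, Ben Arous and Péché, 2005; Paul, 2007). The kNN graph attains this order but never this constant.

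**Theorem 4.3.** *There is a constant $C_\kappa$ such that $\sqrt c<\theta_0\le C_\kappa\sqrt c$ for all $c>0$. More precisely,*
$$\frac c{\theta_0^2}+\Big(\frac\pi2-1\Big)\frac c{(1+\theta_0)^2}\le1 .$$
*For fixed $c$, we have $\theta_0\to\infty$ as $\kappa\to0$.*

The last statement explains why we take $k$ of order $n$ for signals of bounded strength.

## Appendix A. Technical tools

Constants $K$ may change from line to line. All $\prec$ bounds are uniform in their indices, so union bounds over polynomially many indices are allowed. Integration over $\mathbf u_j$ is denoted by $\mathbb E_j$, and $\mathbf C=(\mathbf u_i^\top\mathbf u_j)$.

We use the following standard facts.

- We have $g_{ij}\prec1$ for $i\ne j$, and $g_{12}$ has a uniformly bounded density.
- W.o.p., $\|\mathbf C\|\le K$, and a given principal submatrix of $\mathbf C$ of order at most $q/4$ has smallest eigenvalue at least $1/5$.
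- The law of $g_{12}$ is within $O(1/q)$ of $N(0,1)$ in total variation. The projection of $\sqrt q\,\mathbf u_1$ on a subspace of dimension at most $q/4$ has density at most $K$ times the standard Gaussian density (Diaconis and Freedman, 1987).

**Lemma A.1** (Adamczak, 2015). *Let $\mathbf y$ be a centred random vector such that $\mathbb P(|\Gamma(\mathbf y)-\mathbb E\Gamma(\mathbf y)|\ge t)\le2e^{-t^2/L^2}$ for all $t>0$ and all convex 1-Lipschitz $\Gamma$. Then, for every matrix $\mathbf A$,*
$$\mathbb P\big(|\mathbf y^\top\mathbf A\mathbf y-\mathbb E\mathbf y^\top\mathbf A\mathbf y|\ge t\big)\le2\exp\Big\{-\frac1K\min\Big(\frac{t^2}{L^4\|\mathbf A\|_F^2},\frac t{L^2\|\mathbf A\|}\Big)\Big\}.$$

**Lemma A.2.** *Let $\mathbf E$ have zero diagonal and rows $\mathbf y_i$, with $E_{ij}$ a function of $(\mathbf u_i,\mathbf u_j)$. If $\|\mathbf y_i\|^2\prec L^2$ and $n\|\mathbb E_i\mathbf y_i\mathbf y_i^\top\|\prec L^2$ for a deterministic $L$, then $\|\mathbf E\|\prec L$.*

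*Proof.* Classify the pairs $(i,j)$ by the first binary digit in which $i$ and $j$ differ, and by the value of that digit in $i$. This splits $\mathbf E$ into $O(\log n)$ matrices, each supported on a set $I\times I^c$. The rows of such a matrix are coordinate restrictions of the $\mathbf y_i$ and are independent given $(\mathbf u_j)_{j\notin I}$. Discard rows of squared norm above $n^\delta L^2$, which w.o.p. changes nothing. Then apply the matrix Chernoff bound (Tropp, 2012) to the sum of their outer products. ∎

**Lemma A.3.** *Let $f_{jl}$, $j\ne l$, be deterministic measurable functions with $|f_{jl}|\le K$, $\mathbb Ef_{jl}(g_{12})=0$ and $\mathbb Ef_{jl}(g_{12})^2\le v$, where $v\ge1/n$. Put*
$$\mathbf f_j=(f_{jl}(g_{jl}))_l,\quad\mathbf g_j=(g_{jl})_l,\quad\mathbf F_j=\operatorname{diag}\big(\mathbb Eg_{12}f_{jl}(g_{12})\big)_l,\quad\mathbf V_j=\operatorname{diag}\big(\mathbb Ef_{jl}(g_{12})^2\big)_l,$$
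*with the index $j$ deleted from all vectors and matrices. Then:*

*(i) $\mathbb E_j\mathbf f_j\mathbf g_j^\top=\mathbf F_j\mathbf C$ and $\|\mathbb E_j\mathbf f_j\mathbf f_j^\top-\mathbf F_j\mathbf C\mathbf F_j-(\mathbf V_j-\mathbf F_j^2)\|\prec vn^{-1/2}$.*

*(ii) The matrix $(f_{jl}(g_{jl}))$ with zero diagonal has norm $O_\prec(\sqrt{nv})$.*

*(iii) If $\mathbf A$ does not depend on $\mathbf u_j$, then $(1-\mathbb E_j)\mathbf f_j^\top\mathbf A\mathbf f_j$ and $(1-\mathbb E_j)\mathbf g_j^\top\mathbf A\mathbf f_j$ are $O_\prec(\|\mathbf A\|_F)$.*

*Proof.* (i) Let $\hat f_l(e)$ be the coefficient of degree $e$ of $f_{jl}$ in the orthonormal polynomials of $g_{12}$. The Funk–Hecke formula gives
$$\mathbb E_jf_{jl}(g_{jl})f_{jl'}(g_{jl'})=\sum_{e\ge1}\hat f_l(e)\hat f_{l'}(e)\,\Pi_e(C_{ll'}),$$
where $\Pi_e$ is the Gegenbauer polynomial with $\Pi_e(1)=1$. In particular $\Pi_1(x)=x$ and $\Pi_2(x)=(qx^2-1)/(q-1)$. The same formula gives the first assertion. For the second, we must bound the off-diagonal terms with $e\ge2$.

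We have $\Pi_2(C_{ll'})=\boldsymbol\phi_l^\top\boldsymbol\phi_{l'}$ for i.i.d. unit vectors with $\|\mathbb E\boldsymbol\phi_l\boldsymbol\phi_l^\top\|\le Kq^{-2}$. Their Gram matrix has norm $O_\prec(1)$ by the matrix Chernoff bound, and its off-diagonal entries are $O_\prec(1/n)$. Lemma A.2 bounds its off-diagonal part by $O_\prec(n^{-1/2})$.

For $e\ge3$, use Laplace's formula $\Pi_e(x)=\mathbb E(x+\mathrm i\sqrt{1-x^2}\,w)^e$, where $w$ is a coordinate of a uniform unit vector in $\mathbb R^{q-1}$. It gives $\sup_{e\ge3}|\Pi_e(x)|\le K(|x|+q^{-1/2})^3$. These degrees thus contribute $O_\prec(vn^{-3/2})$ to each entry.

(ii) Given $\mathbf u_j$, the $g_{jl}$ are i.i.d., so $\|\mathbf f_j\|^2\prec nv$. Now use (i) and Lemma A.2.

(iii) Split the indices $l$ into a bounded number of groups of size at most $q/8$. It suffices to treat the union $I$ of two groups. Condition on $(\mathbf u_l)_{l\ne j}$ such that $\mathbf I/5\preceq\mathbf C_{II}\preceq K\mathbf I$. Consider the centred vector $\mathbf y$ with the two-dimensional blocks
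$$\big(f_{jl}(g_{jl}),\ g_{jl}1\{|g_{jl}|\le\log n\}\big),\qquad l\in I.$$
The truncation has superpolynomially small effect.

Suppose first that $(g_{jl})_{l\in I}\sim N(0,\mathbf C_{II})$. Write it as $\boldsymbol\omega/\sqrt5+\mathbf h$, with $\boldsymbol\omega$ standard Gaussian and $\mathbf h$ an independent Gaussian vector. Given $\mathbf h$, the blocks are independent and bounded by $K\log n$. By Talagrand's inequality, a convex 1-Lipschitz function $\Gamma$ of $\mathbf y$ is conditionally subgaussian with constant $K\log n$. Moreover,
$$\nabla_{\mathbf h}\mathbb E[\Gamma\mid\mathbf h]=\sqrt5\,\operatorname{Cov}(\Gamma,\boldsymbol\omega\mid\mathbf h),$$
and this has norm at most $\sqrt{5\operatorname{Var}(\Gamma\mid\mathbf h)}\le K\log n$ by Bessel's inequality. Gaussian concentration in $\mathbf h$ shows that $\Gamma$ is subgaussian with constant $K\log n$.

The density bound transfers this property to the true law of $(g_{jl})_{l\in I}$. Lemma A.1 then applies with $L=K\log n$. ∎

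For $Y=(S,T)$, let $\mathcal F_z(Y)$ be the pair of right-hand sides of the last two equations in (3.1), with $r$ defined by the first. Let $\mathcal L_z$ be the derivative of $\mathcal F_z$ at $Y_z=(S_z,T_z)$. Inequalities between such pairs are pointwise.

**Lemma A.4.** *With $v_0=\sup a^2+\sup b$, we have $\lambda_+\le\gamma\|\mathcal A\|+2\sqrt{v_0}$. For each $\lambda>\lambda_+$ the following hold.*

*(i) The series $r_z,S_z,T_z$ converge uniformly in all variables for $|z|\ge\lambda$. Also $S_\lambda\le\lambda$ and $\|\mathcal K_\lambda\|<1$.*

*(ii) $|\mathcal L_z\Delta|\le\mathcal L_\lambda|\Delta|$ for $|z|\ge\lambda$. There are $\delta>0$ and a bounded pair $V\ge\delta$ with $\mathcal L_\lambda V\le V-\delta$.*

*(iii) For bounded $\phi$, let $\dot Y=(\dot S,\dot T)$ solve $\dot Y=\mathcal L_\lambda(\dot Y+(\phi,0))$. Then $U_\phi(\xi)=r_\lambda(\xi)^2\{\phi(\xi)+\dot S(\xi)+\dot T(\xi,\xi)\}$ is the unique bounded solution of*
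$$U_\phi=r_\lambda^2\Big(\phi+\int Q_\lambda(\cdot,\zeta)\,U_\phi(\zeta)\,d\nu(\zeta)\Big).\tag{A.1}$$

*Proof.* With $a_\xi=a(\xi,\cdot)$ and $\mathcal K=\gamma r^{1/2}\mathcal Ar^{1/2}$, iterating the third equation of (3.1) gives
$$T(\xi,\xi')=\sum_{l\ge0}\langle r^{1/2}a_\xi,\mathcal K^lr^{1/2}a_{\xi'}\rangle.\tag{A.2}$$
So (3.1) is a monotone fixed point equation for $r$, and its iterates from $r=0$ increase to the sum of the formal series. If $0\le r\le(\gamma\|\mathcal A\|+\sqrt{v_0})^{-1}$, then $S(\xi)+T(\xi,\xi)\le\sqrt{v_0}$. This bound on $r$ is therefore preserved at $z=\gamma\|\mathcal A\|+2\sqrt{v_0}$, which proves the first claim.

(i) Take $\lambda'\in(\lambda_+,\lambda)$ and put $\Sigma(\xi)=S_{\lambda'}(\xi)+T_{\lambda'}(\xi,\xi)$. The function $r_{\lambda'}=\sum_l\Sigma^l/\lambda'^{\,l+1}$ is finite almost everywhere. Hence $\Sigma\le\lambda'$ almost everywhere, and everywhere by lower semicontinuity. It follows that $r_\lambda\le1/(\lambda-\lambda')$.

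Next, $\sum_{l\ge2}\operatorname{tr}\mathcal K_\lambda^l=\gamma^2\int r_\lambda(\xi)T_\lambda(\xi,\xi)\,d\nu$ is a finite sum of nonnegative terms, so $\|\mathcal K_\lambda\|<1$. By (A.2), $T_\lambda$ is bounded. Boundedness at every $\lambda>\lambda_+$ gives the uniform convergence.

(ii) The first claim follows from $|r_z|\le r_\lambda$ and $|T_z|\le T_\lambda$. By (i), the equation $\omega=1+\gamma\mathcal A(r_{\lambda'}\omega)$ has a bounded solution $\omega\ge1$. Put
$$V=\big(S_{\lambda'}-S_\lambda+\lambda-\lambda'-\delta\omega(\xi),\ \ T_{\lambda'}-T_\lambda+\delta\omega(\xi)\big),$$
where $\delta(1+\sup\omega)\le\lambda-\lambda'$. At $Y_\lambda+V$, the first equation of (3.1) with $z=\lambda$ returns $r_{\lambda'}$. Therefore
$$\mathcal F_\lambda(Y_\lambda+V)=\big(S_{\lambda'},\,T_{\lambda'}+\delta(\omega-1)\big)\le Y_\lambda+V-\delta.$$
The map $\mathcal F_\lambda$ is convex along nonnegative directions, so $\mathcal L_\lambda V\le V-\delta$.

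(iii) By (ii), $\dot Y$ exists and is nonnegative when $\phi$ is. It satisfies $\dot S=\int bU_\phi\,d\nu$ and $\dot T=\mathcal AU_\phi(a+\gamma T)+\gamma\mathcal Ar\dot T$. The operator $(1-\gamma\mathcal Ar)^{-1}\mathcal A$ has the symmetric kernel $a+\gamma T$. Thus $\dot T(\xi,\xi)=\int(a+\gamma T)^2(\xi,\zeta)U_\phi(\zeta)\,d\nu$, which gives (A.1).

The function $U_1$ is bounded, and $U_1\ge r_\lambda^2\ge\lambda^{-2}$. Equation (A.1) for $\phi=1$ shows that the integral operator in (A.1) is a strict contraction in the supremum norm weighted by $U_1$. Uniqueness follows. ∎

## Appendix B. Proofs

### B.1 Proof of Theorem 2.1

*Step 1. The thresholds.* We have $\|\mathbf x_i-\mathbf x_j\|^2=\|\mathbf x_i\|^2+q-2\sqrt q\,e_{ij}$, where by (2.1)
$$e_{ij}=\frac{\rho_i\rho_j}q\,g_{ij}+\frac{\mathbf s_i^\top\mathbf s_j}{\sqrt q}-\frac{\|\mathbf x_j\|^2-q}{2\sqrt q}=g_{ij}-\xi_j+O_\prec(n^{-1/2}).\tag{B.1}$$
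Let $\tau_i$ be the $k$th largest of the $e_{ij}$, $j\ne i$. For fixed $i$, the variables $g_{ij}-\xi_j$ are i.i.d., with law within $O(1/n)$ of $N(0,3/2)$. The Dvoretzky–Kiefer–Wolfowitz inequality gives $\alpha_i:=\sqrt q(\tau_i-\tau)\prec1$.

Solve $e_{ij}\ge\tau_i$ for $g_{ij}$, using $q/(\rho_i\rho_j)=1-(\xi_i+\xi_j)/\sqrt q+O_\prec(1/n)$. Then $j$ is among the $k$ nearest neighbours of $i$ exactly when $g_{ij}\ge\tau+\xi_j+y_{ij}$, where
$$y_{ij}=q^{-1/2}\big\{\alpha_i+\beta_j-\xi_i(\tau+\xi_j)-\mathbf s_i^\top\mathbf s_j\big\}+O_\prec(1/n)\tag{B.2}$$
and $\beta_j=(\|\mathbf x_j\|^2-q)/2-\sqrt q\,\xi_j-\xi_j(\tau+\xi_j)\prec1$. Put $t_{ij}(y,y')=\tau+\min(\xi_j+y,\xi_i+y')$. Then
$$W_{ij}=1\{g_{ij}\ge t_{ij}(y_{ij},y_{ji})\}.$$
Bounding $|y_{ij}|$ by $n^{-1/2+\delta}$ and applying Hoeffding's inequality in each row proves the claim on the degrees.

*Step 2. Removing the dependence of the thresholds on the data.* Let $\mathbf E(y,y')$ have zero diagonal and entries $1\{g_{ij}\ge t_{ij}(y,y')\}-\bar\Phi_q(t_{ij}(y,y'))$. Apply Lemma A.3(ii) conditionally on the $\xi_i$. It gives
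$$\|\mathbf E(y,y')-\mathbf E(0,0)\|\prec n^{1/3}\tag{B.3}$$
simultaneously for all $y,y'\in n^{-1}\mathbb Z\cap[-n^{-1/3},n^{-1/3}]$.

Let $\delta=1/(12m+42)$. Rounding $(\alpha_i,\beta_i,\xi_i,\mathbf s_i)$ to multiples of $n^{-\delta}$ divides the indices into $O_\prec(n^{(m+3)\delta})$ classes. By (B.2), on each ordered pair of classes there are grid values $y^-\le y_{ij}\le y^+$ with $y^+-y^-\prec n^{-1/2-\delta}$. Substituting them for the $y_{ij}$ gives matrices with $\mathbf W^+\le\mathbf W\le\mathbf W^-$ entrywise.

The bound (B.3) passes to every submatrix, however it is selected. Sum it over the pairs of classes, and put $\overline W_{ij}=\bar\Phi(t_{ij}(y_{ij},y_{ji}))$ for $i\neq j$. This yields
$$\|\mathbf W^\pm-\overline{\mathbf W}-\mathbf E(0,0)\|\prec n^{1/3+2(m+3)\delta}+n^{1/2-\delta}\prec n^{1/2-\delta}.$$
The spectral norm is monotone on nonnegative matrices, so $\|\mathbf W-\mathbf W^+\|\le\|\mathbf W^--\mathbf W^+\|$. The same estimate therefore holds for $\mathbf W$. Note that $\mathbf E(0,0)=\sqrt n\,\mathbf D_0^{1/2}\mathbf N\mathbf D_0^{1/2}$.

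*Step 3. Expansion of $\overline{\mathbf W}$.* If $\xi_j<\xi_i-n^{-1/3}$, then $\overline W_{ij}=H_{ij}-\varphi(\tau+\xi_j)y_{ij}+O_\prec(1/n)$. Each row contains $O_\prec(n^{2/3})$ pairs with $|\xi_i-\xi_j|\le n^{-1/3}$. Using the same expansion for them costs $O_\prec(n^{-1/2})$ per entry, hence $O_\prec(n^{1/6})$ in norm. The diagonal is negligible.

The decomposition follows with $\mathbf B=\mathbf B_0+\mathbf B_0^\top$, where
$$B_{0,ij}=-(nq)^{-1/2}\varphi(\tau+\xi_j)\,1\{\xi_j<\xi_i\}\,\{\alpha_i+\beta_j-\xi_i(\tau+\xi_j)\}.$$
Clearly $\|\mathbf B\|_F\prec1$. If $\phi$ has supremum and total variation at most $K$, summation by parts gives $|\sum_jf_j\phi(\xi_j)|\le K\sqrt n\,[\mathbf f]$. Apply this to the sum over $j$ for the terms containing $\alpha_i$ and $\xi_i$, and to the sum over $i$ for the term containing $\beta_j$. Since $\sum_i|f_i|\le\sqrt n\|\mathbf f\|$, we obtain $|\mathbf f^\top\mathbf B\mathbf f|\prec\|\mathbf f\|[\mathbf f]$. ∎

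### B.2 Proof of Theorem 2.2

In this proof, $t(\xi,\zeta)$ is $\tau+\max(\xi,\zeta)$ for the mutual graph and $\tau+\xi+\zeta$ for the $\varepsilon$-graph. Again $d(\xi)=\int\bar\Phi(t)\,d\nu(\zeta)$. The errors in (B.1) and in $\tau_i-\tau$ are now $O_\prec(n^{-2\delta})$. Hence, w.o.p.,
$$1\{g_{ij}\ge t_{ij}+n^{-\delta}\}\le W_{ij}\le1\{g_{ij}\ge t_{ij}-n^{-\delta}\}.\tag{B.4}$$
The two bounds differ in $o_P(n^2)$ entries. With Lemma A.3(ii), this gives $\|\mathbf W-(\bar\Phi(t_{ij}))\|=o_P(n)$.

*Step 1. Approximation of $\mathbf M$.* With probability tending to one, $\max_i|\xi_i|\le\sqrt{\log n}$, and then $d_i\ge n^{-2/3}$ for all $i$. Also $\bar\Phi(t\pm n^{-\delta})=(1+o(1))\bar\Phi(t)+O(n^{-10})$ uniformly in $t$. Chernoff's bound in each row of (B.4) gives $D_{ii}=(1+o_P(1))nd_i$ uniformly in $i$. In particular, no vertex is isolated.

Fix $L$ and let $I=\{j:\xi_j>L\}$. Since $\bar\Phi(t(\xi,\zeta))$ is nonincreasing in $\zeta$, the same argument gives
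$$\pi_L:=\max_i D_{ii}^{-1}\sum_{j\in I}W_{ij}\le\nu(L,\infty)+o_P(1).$$
For $\mathbf v$ supported on $I$, the Cauchy–Schwarz inequality gives
$$\|\mathbf M\mathbf v\|^2\le\pi_L\sum_{i,j}W_{ij}v_j^2/D_{jj}=\pi_L\|\mathbf v\|^2.$$
Outside $I$ we have $d_i\ge d(L)>0$. Therefore
$$\|\mathbf M-\mathbf M_L\|\le2\sqrt{\nu(L,\infty)}+o_P(1),\qquad(\mathbf M_L)_{ij}=\frac{\bar\Phi(t_{ij})\,1\{\xi_i,\xi_j\le L\}}{n\sqrt{d_id_j}}.\tag{B.5}$$

*Step 2. Positive directions.* We claim that the form $\iint\bar\Phi(t)\phi(\xi)\phi(\zeta)\,d\nu\,d\nu$ is positive definite on an infinite-dimensional space of continuous, compactly supported functions. For the mutual graph this follows from
$$\bar\Phi(\tau+\max(\xi,\zeta))=\int\varphi(\tau+x)1\{\xi<x\}1\{\zeta<x\}\,dx.$$
For the $\varepsilon$-graph, take $\phi(\xi)\,d\nu=(e+e')(\xi+\tau/2)\,d\xi$ with $e\ne0$ even, smooth and compactly supported. Since $\bar\Phi-\frac12$ is odd, integration by parts shows that the form equals
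$$\tfrac12\Big(\int e\Big)^2+2\iint\varphi(x-x')e(x)e(x')\,dx\,dx'>0.$$
Use the vectors $(\phi(\xi_i))_i$ in the min–max formula for $\mathbf f^\top\mathbf W\mathbf f/\mathbf f^\top\mathbf D\mathbf f$. This gives a constant $c_j>0$ such that $\lambda_{n,j}\ge c_j\sqrt n$ with probability tending to one.

*Step 3. Conclusion.* For $l\le j$, (B.5) shows that $\mathbf v_l$ is within $2c_j^{-1}\sqrt{\nu(L,\infty)}+o_P(1)$ of $\sqrt n\,\lambda_{n,l}^{-1}\mathbf M_L\mathbf v_l$. The $i$th coordinate of the latter vector, multiplied by $\sqrt n$, is a function of $\xi_i$ with total variation at most a constant $K_L$. After this replacement, the factor $\Gamma(\cdots)$ is also a function of $\xi_i$ of bounded variation.

The $y(\boldsymbol\mu_i)$ are independent of the $\xi_i$, so Kolmogorov's inequality gives $\sup_t|n^{-1}\sum_{\xi_i>t}y(\boldsymbol\mu_i)|\to0$ in probability. Sum by parts, and then let $L\to\infty$. ∎

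### B.3 Proof of Theorem 3.1

Fix $\lambda_*>\lambda_+$. Let $z=x+\mathrm i\eta$ with $\lambda_*\le|x|\le n$ and $n^{-3/4}\le\eta\le n$. Put $\mathbf R=(z-\mathbf N)^{-1}$, $\mathbf A_i=\operatorname{diag}(a_{il})_l$ and
$$G_n=\frac1n\operatorname{tr}\mathbf R,\qquad\hat S_i=\frac1n\sum_jb_{ij}R_{jj},\qquad\hat T_{il}=\frac1n\operatorname{tr}\mathbf A_i\mathbf C\mathbf A_l\mathbf R .$$
Let $\hat Y=(\hat S,\hat T)$, let $\Delta=\hat Y-Y_z$ at the sample points, and put $\Lambda=\|\Delta\|_\infty+|G_n-G|$.

*Step 1. Stability.* Define $\mathcal F_{n,z}$ and $\mathcal L_{n,z}$ by replacing $\nu$ with the empirical law of the $\xi_i$, the derivative still being taken at $Y_z$. Hoeffding's inequality gives $Y_z=\mathcal F_{n,z}(Y_z)+O_\prec(n^{-1/2})$. With Lemma A.4(ii), it also gives $\mathcal L_{n,\lambda_*}V\le V-\delta/2$ w.o.p. Hence, w.o.p. and uniformly in $z$,
$$\|(1-\mathcal L_{n,z})^{-1}\|_{\infty\to\infty}\le K.\tag{B.6}$$

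*Step 2. The approximate system.* Let $\mathbf n_j$ and $\mathbf c_j$ be the $j$th columns of $\mathbf N$ and $\mathbf C-\mathbf I$. Let $\mathbf R^{(j)}$ be the resolvent with index $j$ deleted, padded with zeros. Schur's formula gives
$$R_{jj}^{-1}=z-\mathbf n_j^\top\mathbf R^{(j)}\mathbf n_j,\qquad(\mathbf C\mathbf A_l\mathbf R)_{jj}=R_{jj}\big(a_{jl}+\mathbf c_j^\top\mathbf A_l\mathbf R^{(j)}\mathbf n_j\big),$$
$$\|\mathbf R-\mathbf R^{(j)}\|_1=|R_{jj}|\big(1+\|\mathbf R^{(j)}\mathbf n_j\|^2\big)\le1/\eta.\tag{B.7}$$
Apply Lemma A.3 to $\sqrt n\,\mathbf N$, conditionally on the $\xi_i$. The entries of $\mathbf F_j$ and $\mathbf V_j-\mathbf F_j^2$ are $a_{jl}$ and $b_{jl}$ up to $O(n^{-1/2})$. We obtain
$$\begin{aligned}R_{jj}^{-1}&=z-\hat S_j-\hat T_{jj}-Z_j+O_\prec(\mathcal E_j),\\(\mathbf C\mathbf A_l\mathbf R)_{jj}&=R_{jj}\big\{a_{jl}+\gamma\hat T_{jl}+Z_{jl}+O_\prec(\mathcal E_j)\big\},\end{aligned}\tag{B.8}$$
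where
$$Z_j=(1-\mathbb E_j)\mathbf n_j^\top\mathbf R^{(j)}\mathbf n_j,\qquad Z_{jl}=(1-\mathbb E_j)\mathbf c_j^\top\mathbf A_l\mathbf R^{(j)}\mathbf n_j,$$
$$\mathcal E_j=n^{-3/2}\|\mathbf R^{(j)}\|_1+n^{-1}\|\mathbf R-\mathbf R^{(j)}\|_1 .$$
The lemma also gives $Z_j,Z_{jl}\prec\|\mathbf R^{(j)}\|_F/n$ and, for $\mathbf A$ not depending on $\mathbf u_j$,
$$\mathbf n_j^\top\mathbf A\mathbf n_j\prec\|\mathbf A\|_1/n.\tag{B.9}$$

*Step 3. A first bound.* Suppose $\Lambda\le\delta_0$ for a small constant $\delta_0$. The identity
$$\|\mathbf R\|_F^2/n^2=|\Im G_n|/(n\eta)\tag{B.10}$$
and (B.7) show that $Z_j$, $Z_{jl}$ and $\mathcal E_j$ are $O_\prec(n^{-1/8})$. Also $|z-\hat S_j-\hat T_{jj}|\ge1/K$, because $r_z$ is bounded.

Averaging (B.8) over $j$ gives $\hat Y=\mathcal F_{n,z}(\hat Y)+O_\prec(n^{-1/8})$. By (B.6), $\|\Delta\|_\infty\le K\|\Delta\|_\infty^2+O_\prec(n^{-1/8})$. Consequently,
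$$\Lambda\prec n^{-1/8},\qquad R_{jj}=r_z(\xi_j)+O_\prec(n^{-1/8}).\tag{B.11}$$
This implication holds simultaneously on a grid of mesh $n^{-10}$. At $\eta=n$ we have $\Lambda=O(1/n)$, and $\Lambda$ is $n^2$-Lipschitz in $z$. Decreasing $\eta$ along the grid proves (B.11) on the whole domain.

In particular $G_n\prec1$ at all heights. For $|u|\le2n$ we have $|u+\mathrm i\eta|^{-1}\le K\sum_{\eta'}\eta'/(u^2+\eta'^2)$, summed over $\eta'=2^l\eta\le n$. This gives $\|\mathbf R\|_1\prec n$.

*Step 4. An improved bound.* Let $\eta=n^{-3/4}$, and suppose $\|\mathbf R\|_F/n\prec\psi$ for a deterministic $\psi\in[n^{-1/4},n^{-1/8}]$. We show that $\Lambda\prec\psi^{3/2}$.

By (B.7), the assumed bound also holds after deleting one or two indices. By (B.7) and (B.9), $1/R^{(j)}_{ll}-1/R_{ll}\prec n^{-1/4}$, so $R^{(j)}_{ll}\prec1$. Using (B.7) and (B.9) again,
$$\|\mathbf R-\mathbf R^{(j)}\|_1+\|\mathbf R^{(j)}-\mathbf R^{(jl)}\|_1\prec n\psi^2.\tag{B.12}$$
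Thus $\mathcal E_j\prec\psi^2$ and $Z_j,Z_{jl}\prec\psi$. The argument of Step 3 now gives $\Lambda\prec\psi$.

Expand (B.8) around $Y_z$. Up to $O_\prec(\psi^2)$, each coordinate of $(1-\mathcal L_{n,z})\Delta$ is a sum of at most two averages
$$X=\frac1n\sum_jw_jZ_j\quad\text{or}\quad X=\frac1n\sum_jw_jZ_{jl},$$
with bounded weights $w_j$ that depend only on the $\xi_i$. The same is true of $G_n-G$, with an extra term $O(\|\Delta\|_\infty)$. By (B.6), it suffices to prove $X\prec\psi^{3/2}$. The two cases are identical, and we treat the first.

Define $X^{(i)}$ by omitting the term $j=i$ and replacing $\mathbf R^{(j)}$ with $\mathbf R^{(ji)}$. It does not depend on $\mathbf u_i$. Lemma A.3(iii) and (B.12) give $X-X^{(i)}\prec\psi^2$. All these variables are polynomially bounded, and $\mathbb E_iZ_i=0$. Hence, for each integer $e\ge1$,
$$\mathbb E|X|^{2e}=\frac1n\sum_i\mathbb E\,w_iZ_i\Big\{X^{e-1}\overline X^{\,e}-(X^{(i)})^{e-1}\overline{X^{(i)}}^{\,e}\Big\}\prec\psi^3\big(\mathbb E|X|^{2e-2}+\psi^{4e-4}\big).$$
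Hölder's and Markov's inequalities give $X\prec\psi^{3/2}$.

*Step 5. Conclusion.* Since $|\Im G(z)|\le K\eta$, Step 4 with $\psi=n^{-1/8}$ gives $\Im G_n\prec n^{-3/16}$. By (B.10) we may then take $\psi=n^{-7/32}$, which gives $\Im G_n\prec n^{-21/64}$. An eigenvalue of $\mathbf N$ within $\eta$ of $x$ would force $|\Im G_n|\ge n^{-1/4}/2$. As $\|\mathbf N\|\le K\sqrt n$ always, we conclude that $\|\mathbf N\|<\lambda_*$ w.o.p. Since $\lambda_*$ is arbitrary, (3.2) follows from (B.11).

By (B.11), the spectral distribution of $\mathbf N$ converges to a law $F$ on $[-\lambda_+,\lambda_+]$ with transform $G$. Its second moment is $\iint(a^2+b)\,d\nu\,d\nu>0$, so $\lambda_+>0$. By Pringsheim's theorem, $\lambda_+$ is a singularity of $G$ and hence lies in the support of $F$.

Finally, round the $\xi_i$ to multiples of $n^{-2/3}$. This changes $n^{-1/2}\mathbf H$ by $O(n^{-1/6})$ in norm and leaves a matrix of rank $O_\prec(n^{2/3})$. Also $\|\mathbf B\|_F+\|\mathbf P\|_F\prec1$. By Theorem 2.1 and the rank and Hoffman–Wielandt inequalities, $n^{-1/2}\mathbf D_0^{-1/2}\mathbf W\mathbf D_0^{-1/2}$ has the limit $F$. By Ostrowski's theorem, its eigenvalues differ from those of $\sqrt n\,\mathbf M$ by factors $1+o_P(1)$. ∎

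### B.4 Proof of Theorem 4.1

*Step 1. The eigenvalues of $\mathbf N+\mathbf P$.* Fix $\lambda>\lambda_+$ and let $\mathbf R=(\lambda-\mathbf N)^{-1}$, which is positive definite and bounded w.o.p. By the law of inertia, the number of eigenvalues of $\mathbf N+\mathbf P$ above $\lambda$ equals the number of eigenvalues of $\mathbf R^{1/2}\mathbf P\mathbf R^{1/2}$ above $1$.

Let $a^L$ be the spectral expansion of $a$ truncated to $L$ eigenfunctions $\phi_1,\dots,\phi_L$. These are bounded because $a$ is. Define $\mathbf P^L$ and $\mathcal K^L_\lambda$ accordingly. Then
$$\limsup_n\mathbb E\|\mathbf P-\mathbf P^L\|_F^2\le K\|a-a^L\|^2_{L^2(\nu\otimes\nu)}.$$
The matrix $\mathbf P^L$ is a fixed linear combination of the outer products of the vectors $\mathbf e_{ul}=n^{-1/2}(s_{iu}\phi_l(\xi_i))_i$, for $u\le m$ and $l\le L$.

The $\mathbf s_i$ are i.i.d., centred, subgaussian and independent of $(\mathbf N,\xi)$, with covariance $\operatorname{diag}(1+\theta_u)$. By the Hanson–Wright inequality and (3.2),
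$$\mathbf e_{ul}^\top\mathbf R\,\mathbf e_{u'l'}\to1\{u=u'\}(1+\theta_u)\int\phi_l\phi_{l'}r_\lambda\,d\nu .$$
So the nonzero eigenvalues of $\mathbf R^{1/2}\mathbf P^L\mathbf R^{1/2}$ converge to those of $\operatorname{diag}(1+\theta_u)\otimes\mathcal K^L_\lambda$. Letting $L\to\infty$, the $j$th eigenvalue of $\mathbf R^{1/2}\mathbf P\mathbf R^{1/2}$ tends to $h_j(\lambda)$. Since $h_j$ is strictly decreasing and $\mathbf N+\mathbf P$ has the limiting law $F$, the $j$th eigenvalue of $\mathbf N+\mathbf P$ tends to $\lambda_j$.

*Step 2. The upper bound.* Let $\langle\cdot,\cdot\rangle_*$ and $\|\cdot\|_*$ refer to the probability measure $\varphi(\tau+t)\,dt$. Since
$$H_{ij}=1-\int\varphi(\tau+t)1\{\xi_i>t\}1\{\xi_j>t\}\,dt,$$
we have, with $\bar f=n^{-1/2}\sum_if_i$ and $\bar\nu_n(t)=n^{-1}\#\{i:\xi_i>t\}$,
$$\mathbf f^\top\mathbf H\mathbf f=n\big(\bar f^2-\|J_{\mathbf f}\|_*^2\big),\qquad\mathbf f^\top\mathbf H\mathbf 1=n^{3/2}\big(\bar f-\langle J_{\mathbf f},\bar\nu_n\rangle_*\big).\tag{B.13}$$
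Also $\|\bar\nu_n\|_*^2\le n^{-1}\sum_i\Phi(\tau+\xi_i)=1-\kappa+O_\prec(n^{-1/2})$. Theorems 2.1 and 3.1 give $\|\mathbf W-\mathbf H\|\prec\sqrt n$.

Let $\mathbf v$ be any unit vector in the span of $\mathbf v_1,\dots,\mathbf v_j$, and put $\mathbf f=(\mathbf D/n)^{-1/2}\mathbf v$. Then $\|\mathbf f\|\le K$ and $\mathbf f^\top\mathbf W\mathbf 1=0$, so $\mathbf f^\top\mathbf H\mathbf 1\prec n$. By (B.13), $\bar f^2\le(1-\kappa/2)\|J_{\mathbf f}\|_*^2+O_\prec(1/n)$. Therefore
$$\mathbf f^\top\mathbf H\mathbf f\le-\tfrac12\kappa n\|J_{\mathbf f}\|_*^2+O_\prec(1).\tag{B.14}$$

By Theorem 3.1, $\lambda_{n,j}\ge\lambda_+-o_P(1)$, so we may assume $\mathbf f^\top\mathbf W\mathbf f\ge0$. Then (B.14) forces $\|J_{\mathbf f}\|_*\prec n^{-1/4}$.

Every $t$ lies in an interval of $\varphi(\tau+\cdot)$-measure $n^{-1/4}$, and $J_{\mathbf f}\prec n^{-1/8}$ at some point of that interval. The density of $\nu$ is at most $K\varphi(\tau+\cdot)$, so the interval contains $O_\prec(n^{3/4})$ of the $\xi_i$. By the Cauchy–Schwarz inequality, $J_{\mathbf f}$ varies by $O_\prec(n^{-1/8})$ on it. Thus $[\mathbf f]\prec n^{-1/8}$, and $\mathbf f^\top\mathbf B\mathbf f$ is negligible.

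Theorem 2.1 and (B.14) now give, uniformly in $\mathbf v$,
$$\mathbf v^\top(\mathbf N+\mathbf P)\mathbf v\ge\lambda_{n,j}-o_P(1).\tag{B.15}$$
By the min–max principle and Step 1, $\lambda_{n,j}\le\lambda_j+o_P(1)$.

*Step 3. The lower bound.* Only the case $\lambda_j>\lambda_+$ remains. A unit eigenvector $\mathbf w$ for one of the top $j$ eigenvalues $\lambda$ of $\mathbf N+\mathbf P$ satisfies $\mathbf w=(\lambda-\mathbf N)^{-1}\mathbf P\mathbf w$. With $\mathbf f=\mathbf D_0^{-1/2}\mathbf w$, this gives $J_{\mathbf f}(t)=\mathbf w^\top\mathbf P\mathbf h$, where
$$\mathbf h=n^{-1/2}(\lambda-\mathbf N)^{-1}\mathbf D_0^{-1/2}(1\{\xi_i>t\})_i.$$
For deterministic $\lambda$ bounded away from $\lambda_+$, the vector $\mathbf h$ has bounded norm and is independent of the $\mathbf s_i$. Hence
$$(\mathbf P\mathbf h)_i=\frac\gamma n\,\mathbf s_i^\top\sum_la_{il}h_l\mathbf s_l\prec\frac1n.$$
A union bound over the $n+1$ possible index sets and over a net in $\lambda$ gives $[\mathbf f]\prec n^{-1/2}$. This extends to all unit $\mathbf w$ in the span of the top $j$ eigenvectors.

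By (B.13), $\mathbf f^\top\mathbf H\mathbf f\prec1$ and $\mathbf f^\top\mathbf D\mathbf 1=\mathbf f^\top\mathbf W\mathbf 1\prec n$. Subtract from $\mathbf f$ its $\mathbf D$-orthogonal projection on $\mathbf 1$. This changes both $\mathbf f^\top\mathbf W\mathbf f$ and $\mathbf f^\top\mathbf D\mathbf f$ by $(\mathbf f^\top\mathbf D\mathbf 1)^2/\mathbf 1^\top\mathbf D\mathbf 1\prec1$. On the resulting $j$-dimensional space, Theorem 2.1 gives
$$\sqrt n\,\frac{\mathbf f^\top\mathbf W\mathbf f}{\mathbf f^\top\mathbf D\mathbf f}=\mathbf w^\top(\mathbf N+\mathbf P)\mathbf w+o_P(1)\ge\lambda_j-o_P(1).$$
This proves $\lambda_{n,j}\to\lambda_j$. Finally, $\mathcal K_\lambda$ has a positive kernel, so $h_1(\lambda)=(1+\theta_1)\|\mathcal K_\lambda\|$. Thus $\lambda_1>\lambda_+$ exactly when $\theta_1>\theta_0$. ∎

### B.5 Proof of Theorem 4.2

*Part (i).* The top eigenvalue of $\mathcal K_\lambda$ is simple, so $\lambda_1>\lambda_2$. By (B.15), $\mathbf v_1$ is within $o_P(1)$ of a top unit eigenvector of $\mathbf N+\mathbf P$. Put
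$$\mathbf R=(\lambda_1-\mathbf N)^{-1},\qquad\psi=\chi/r_{\lambda_1},\qquad\mathbf e=n^{-1/2}(s_{i1}\psi_i)_i,\qquad\mathbf w=\mathbf R\mathbf e .$$
By the Hanson–Wright inequality and (3.2),
$$n^{-1/2}\sum_la_{il}s_{lu}w_l=1\{u=1\}(1+\theta_1)(\mathcal A\chi)(\xi_i)+O_\prec(n^{-1/8}).$$
The equation for $\chi$ then gives $\|\mathbf P\mathbf w-\mathbf e\|\to0$, that is, $\|(\lambda_1-\mathbf N-\mathbf P)\mathbf w\|\to0$. Since $\|\mathbf w\|$ is bounded below, $\pm\mathbf v_1=\mathbf w/\|\mathbf w\|+o_P(1)$.

Let $\boldsymbol\Psi=\operatorname{diag}(\psi_i^2)$. We claim that
$$\max_i|(\mathbf R\boldsymbol\Psi\mathbf R)_{ii}-U(\xi_i)|\to0\quad\text{in probability}.\tag{B.16}$$
For small fixed $\delta$, the matrix $\mathbf R_\delta=(\lambda_1-\delta\boldsymbol\Psi-\mathbf N)^{-1}$ and the resolvents of its minors are bounded. So (B.8) holds for $\mathbf R_\delta$ with $\lambda_1-\delta\psi_j^2$ in place of $z$, and all its error terms are $O_\prec(n^{-1/2})$.

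The corresponding $\Delta$ is $O(\delta)+o_P(1)$. It therefore satisfies
$$\Delta=\mathcal L_{n,\lambda_1}\big(\Delta+\delta(\psi^2,0)\big)+O(\delta^2)+o_P(1).$$
By (B.6) and Lemma A.4(iii) with $\phi=\psi^2$,
$$(\mathbf R_\delta)_{ii}=r_{\lambda_1}(\xi_i)+\delta U(\xi_i)+O(\delta^2)+o_P(1)$$
uniformly in $i$. Comparing with $\mathbf R_\delta=\mathbf R+\delta\mathbf R\boldsymbol\Psi\mathbf R+O(\delta^2)$ proves (B.16). In particular $\|\mathbf w\|^2\to(1+\theta_1)\int U\,d\nu=1$.

Now condition on $(\mathbf N,\xi)$ and write
$$\sqrt n\,w_i=R_{ii}\psi_is_{i1}+\sum_{l\ne i}R_{il}\psi_ls_{l1}.$$
The first term is $\chi(\xi_i)s_{i1}+o_P(1)$, and $s_{i1}$ is $\mu_i^{(1)}$ plus a standard normal variable. By (B.9), $R_{il}=R_{ll}(\mathbf R^{(l)}\mathbf n_l)_i\prec n^{-1/2}$. Lindeberg's theorem and (B.16) show that the sum is asymptotically normal with variance $(1+\theta_1)(U-\chi^2)(\xi_i)$. It is independent of $(\boldsymbol\mu_i,\mathbf s_i)$.

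For two indices $i\ne i'$, the two sums have covariance $(1+\theta_1)(\mathbf R\boldsymbol\Psi\mathbf R)_{ii'}+o(1)$. The mean square of these matrix entries over all pairs is $O(1/n)$. The bivariate Lindeberg theorem and Chebyshev's inequality give convergence of the empirical law. The total noise variance is $\chi^2+(1+\theta_1)(U-\chi^2)=\sigma^2$.

*Part (ii).* Fix $L$ and put $\mathbf e=n^{-1/2}(y(\boldsymbol\mu_i)1\{\xi_i\ge-L\})_i$. As in Step 1 of Section B.4,
$$\mathbf e^\top(\lambda-\mathbf N)^{-1}\mathbf e\to\mathbb Ey(\boldsymbol\mu_1)^2\int_{-L}^\infty r_\lambda\,d\nu.$$
This limit stays bounded as $\lambda\downarrow\lambda_+$, because $S_\lambda(-L)\le\lambda$ and $\inf_{\zeta\ge-L}b(-L,\zeta)>0$. Also $h_1(\lambda)\le(1+\theta_1)/(1+\theta_0)<1$.

For a small fixed $\delta>0$, the inertia argument therefore bounds the largest eigenvalue of $\mathbf N+\mathbf P+\delta\mathbf e\mathbf e^\top$ by $\lambda_++o_P(1)$. With (B.15), this gives $\delta(\mathbf e^\top\mathbf v_j)^2=o_P(1)$. Let $L\to\infty$. ∎

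### B.6 Proof of Theorem 4.3

Since $r_\lambda\ge1/\lambda$, we have $\|\mathcal K_\lambda\|\ge\gamma\|\mathcal A\|/\lambda$. The bound on $\lambda_+$ in Lemma A.4 then gives $\theta_0\le2\sqrt{v_0c}/\|\mathcal A\|$. Both $v_0$ and $\mathcal A$ depend only on $\kappa$.

Let $\mathcal Q$ be the operator with kernel $r_\lambda(\xi)Q_\lambda(\xi,\zeta)r_\lambda(\zeta)$. By (A.1), $\mathcal Q(U_1/r_\lambda)\le U_1/r_\lambda$, so $\|\mathcal Q\|\le1$ by Schur's test.

The classical inequality $\varphi^2\le(2/\pi)\Phi\bar\Phi$ gives $b\ge(\pi/2-1)a^2$. By (A.2), $\gamma r_\lambda^{1/2}(a+\gamma T_\lambda)r_\lambda^{1/2}$ is the kernel of $\mathcal K_\lambda(1-\mathcal K_\lambda)^{-1}$. Bounding Hilbert–Schmidt norms below by top eigenvalues, we get
$$1\ge\langle1,\mathcal Q1\rangle\ge c\Big(\frac\pi2-1\Big)\|\mathcal K_\lambda\|^2+\frac{c\,\|\mathcal K_\lambda\|^2}{(1-\|\mathcal K_\lambda\|)^2}.$$
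Letting $\lambda\downarrow\lambda_+$ proves the displayed inequality of the theorem, and hence $\theta_0>\sqrt c$.

Finally, let $E=(-\infty,L-\tau)$. On $E^c\times E^c$ we have $t\ge L$, so $a^2\le\delta_Lb$, where $\delta_L\to0$ as $L\to\infty$. Everywhere, $a^2\le2b$. Thus
$$c\|\mathcal K_\lambda\|^2\le\delta_L\langle1,\mathcal Q1\rangle+4\langle1_E,\mathcal Q1\rangle\le\delta_L+4\sqrt{\nu(E)}.$$
As $\kappa\to0$, we have $\tau\to\infty$ and $\nu(E)\to0$ for each $L$. Therefore $\theta_0\to\infty$. ∎
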